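\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Traveling waves and spreading with nonlinear nonlocal diffusion]{Traveling waves and spreading rates for reaction equations with nonlinear nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study front propagation for reaction equations driven by a doubly nonlinear nonlocal operator. The class contains the fractional $p$-Laplacian, the fractional porous medium and fast diffusion operators, and their versions with integrable kernels. Apart from the Fisher-KPP problem for the fractional porous medium equation, it has been open when such equations have traveling waves and how fast their solutions spread. We settle the first question for every radially nonincreasing kernel. Bistable waves always exist, and ignition waves exist if and only if the tail of the kernel has a finite first moment. For monostable reactions of power type we give a necessary and sufficient condition in two independent parts, one on the kernel and one on the nonlinearity of the diffusion. For fractional kernels of order $\alpha$, in any dimension, we prove that ignition fronts travel at the unique wave speed if $\alpha>1$, lie at distance $(\kappa+o(1))t\ln t$ with an explicit $\kappa$ if $\alpha=1$, and lie at distance of order $t^{1/\alpha}$ if $\alpha<1$. We also find the exact growth order under a weak Allee effect. The proofs need no linearisation, heat kernel or regularity theory. Their basis is a maximal function estimate for the flux of a monotone profile.

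\bigskip
\noindent{\bf MSC2020 subject classifications:} 35K57, 35C07, 35R11, 35K65.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation and assumptions}
This paper concerns solutions $0\le u\le 1$ of
\begin{equation}\label{eq}
u_t=\cL[u]+f(u),\qquad t>0,\ x\in\R^N,
\end{equation}
where $N\ge1$ and
\[
\cL[u](x):={\rm p.v.}\int_{\R^N}A\big(u(x+z),u(x)\big)J(z)\,dz,\qquad A(a,b):=\Phi\big(\varphi(a)-\varphi(b)\big),
\]
with
\[
\Phi(r):=|r|^{p-2}r,\qquad \varphi(u):=u^m,\qquad p>1,\ m>0 .
\]
The operator $\cL$ is linear only for $(m,p)=(1,2)$, and our interest is in the other values. The kernel satisfies
\begin{itemize}
\item[$\mathbf{(J)}$:] $J\ge0$ is radial, nonincreasing in $|z|$, and $0<\int_{\R^N}\min\{1,|z|^p\}J(z)\,dz<\infty$.
\end{itemize}
Let $K(\tau):=\int_{\R^{N-1}}J(\tau,z')\,dz'$, with $K=J$ if $N=1$. Then $K$ is even, nonincreasing on $(0,\infty)$ and positive near $0$. We put
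\[
\Gamma(r):=\int_0^r\tau^pK(\tau)\,d\tau<\infty,\qquad \Lambda(r):=\int_r^\infty\tau K(\tau)\,d\tau\le\infty .
\]
We write $\xi\approx\eta$ when $\xi/\eta$ lies between two positive constants.

\medskip
\noindent{\bf Assumptions on $f$:} The function $f$ is Lipschitz on $[0,1]$, with constant $L_f$, and $f(0)=f(1)=0$. It is of one of the following types.
\begin{itemize}
\item[$\mathbf{(f_B)}$] (bistable) $f<0$ in $(0,\theta)$ and $f>0$ in $(\theta,1)$, for some $\theta\in(0,1)$.
\item[$\mathbf{(f_I)}$] (ignition) $f=0$ in $[0,\theta]$ and $f>0$ in $(\theta,1)$, for some $\theta\in(0,1)$.
\item[$\mathbf{(f_M)}$] (monostable) $f>0$ in $(0,1)$, and $f(u)\approx u^\beta$ near $0$ for some $\beta\ge1$. In this case we set $\theta:=0$.
\end{itemize}

\medskip
\noindent{\bf Profiles and their flux:} A \underline{profile} is a nonincreasing function $\phi:\R\to[0,1]$. For $\tau>0$ let $B_\tau(x):=A(\phi(x-\tau),\phi(x))\in[0,1]$, and define
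\[
F_r(x):=\int_0^rK(\tau)\int_x^{x+\tau}B_\tau(y)\,dy\,d\tau,\qquad
G_r(x):=\int_{|\tau|>r}A\big(\phi(x+\tau),\phi(x)\big)K(\tau)\,d\tau .
\]
Thus $F_r(x)$, $0<r\le\infty$, is the mass carried across $x$ per unit time by jumps shorter than $r$, and on planar functions $\cL[\phi]=-F_r'+G_r$. The equation for $u=\phi(x\cdot e-ct)$, $|e|=1$, is therefore
\begin{equation}\label{tw}
(F_r-c\phi)'=G_r+f(\phi).
\end{equation}
We say that $\phi$ solves \eqref{tw} on an open interval $I$ if $F_r\in L^1_{loc}(I)$ and \eqref{tw} holds there in the sense of distributions. This does not depend on $r\in(0,\infty)$. It is the usual weak formulation, since
\begin{equation}\label{weak}
\int F_r\,\zeta'\,dx=\iint_{0<z-y<r}A\big(\phi(y),\phi(z)\big)\big(\zeta(z)-\zeta(y)\big)K(z-y)\,dy\,dz .
\end{equation}
A \underline{traveling wave} of \eqref{eq} with speed $c$ is a profile that solves \eqref{tw} on $\R$ and satisfies $\phi(-\infty)=1$, $\phi(\infty)=0$. In particular, all our waves are monotone.

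\subsection{Main results}
The first theorem involves the condition
\begin{itemize}
\item[$\mathbf{(J_1)}$:] $\Lambda(1)<\infty$.
\end{itemize}

\begin{theorem}\label{T1}
Suppose $\mathbf{(J)}$ holds.
\begin{itemize}
\item[\rm(i)] If $f$ satisfies $\mathbf{(f_B)}$, then \eqref{eq} has a traveling wave.
\item[\rm(ii)] If $f$ satisfies $\mathbf{(f_I)}$, then \eqref{eq} has a traveling wave if and only if $\mathbf{(J_1)}$ holds.
\item[\rm(iii)] If $\mathbf{(f_I)}$ and $\mathbf{(J_1)}$ hold and $f$ is nonincreasing near $1$, then all traveling waves have the same speed $c_0>0$. If moreover $J>0$ everywhere, the wave is unique up to translation.
\end{itemize}
\end{theorem}

For monostable reactions the relevant condition on the kernel is
\begin{itemize}
\item[$\mathbf{(J^\beta)}$:] if $\beta>1$, then $\Lambda(r)=O(r^{-1/(\beta-1)})$ as $r\to\infty$; if $\beta=1$, then $\int_1^\infty e^{\mu\tau}K(\tau)\,d\tau<\infty$ for some $\mu>0$.
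\end{itemize}

\begin{theorem}\label{T2}
Suppose $\mathbf{(J)}$ and $\mathbf{(f_M)}$ hold. Then \eqref{eq} has a traveling wave if and only if $\mathbf{(J^\beta)}$ holds and
\begin{equation}\label{mp}
(p-1)(m+\beta-1)\ge1 .
\end{equation}
\end{theorem}

Condition \eqref{mp} is automatic for linear diffusion. When it fails, there is no wave even for a compactly supported kernel.

\smallskip
We next consider the Cauchy problem for the fractional kernels
\begin{equation}\label{frac}
J(z)=|z|^{-N-\alpha},\qquad 0<\alpha<p,
\end{equation}
with compactly supported initial data $0\le u_0\le1$. By a \underline{solution} we mean any limit of solutions of the regularised problems \eqref{reg} below. Solutions exist and are weak solutions, and if $m=1$ or $p=2$ the weak solution is unique (Lemma \ref{Lsol}). We say that \underline{spreading} happens if $u(t,\cdot)\to1$ in $L^\infty_{loc}(\R^N)$ as $t\to\infty$. Under $\mathbf{(f_I)}$ or $\mathbf{(f_M)}$ this is so whenever $u_0\ge b>\theta$ on a sufficiently large ball (Lemma \ref{Lgrow}). For $\lambda\in(0,1)$ the level $\lambda$ lies between the radii
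\begin{align*}
r^-_\lambda(t)&:=\sup\{r:\ u(t,\cdot)\ge\lambda\mbox{ a.e. in }\mathbb B_r\},\\
r^+_\lambda(t)&:=\inf\{r:\ u(t,\cdot)<\lambda\mbox{ a.e. outside }\mathbb B_r\},
\end{align*}
where $\mathbb B_r:=\{|x|<r\}$. Let $\omega:=\int_{\{z_1>1\}}|z|^{-N-\alpha}dz$.

\begin{theorem}\label{T3}
Suppose \eqref{frac} and $\mathbf{(f_I)}$ hold and spreading happens. Let $\lambda\in(0,1)$.
\begin{itemize}
\item[\rm(i)] If $\alpha>1$ and $f$ is nonincreasing near $1$, then $\lim_{t\to\infty}r^\pm_\lambda(t)/t=c_0$.
\item[\rm(ii)] If $\alpha=1$, then
\[
\lim_{t\to\infty}\frac{r^\pm_\lambda(t)}{t\ln t}=\kappa:=\omega\left(\int_0^\theta\frac{dv}{(1-v^m)^{p-1}}\right)^{-1}.
\]
\item[\rm(iii)] If $\alpha<1$, then $r^\pm_\lambda(t)\approx t^{1/\alpha}$ for $t\gg1$. If in addition $m=1$ or $p=2$, then $u(t,t^{1/\alpha}\,\cdot)$ converges in $L^1_{loc}(\R^N)$ to a function that does not depend on $u_0$, equals $1$ near the origin and tends to $0$ at infinity.
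\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Suppose \eqref{frac} holds, $\mathbf{(f_M)}$ holds with $\beta>1$, and spreading happens. Then for every $\lambda\in(0,1)$ and $t\gg1$,
\[
r^\pm_\lambda(t)\approx t^{\max\{1,\gamma\}},\qquad \gamma:=\frac{\beta}{\alpha(\beta-1)} .
\]
\end{theorem}

For the kernels \eqref{frac}, $\mathbf{(J_1)}$ means $\alpha>1$. Condition $\mathbf{(J^\beta)}$ means $(\alpha-1)(\beta-1)\ge1$, which implies \eqref{mp} because $\alpha<p$. So in Theorems \ref{T3} and \ref{T4} acceleration occurs exactly when there is no traveling wave.

\subsection{Examples}
\underline{Example 1}. For $m=1$ and \eqref{frac} with $\alpha=sp$, equation \eqref{eq} is the fractional $p$-Laplacian equation \cite{V} with reaction,
\[
u_t+(-\Delta)_p^su=f(u).
\]
Bistable waves exist for all $s\in(0,1)$ and $p>1$. Ignition waves exist if and only if $sp>1$, and monostable waves exist if and only if $(sp-1)(\beta-1)\ge1$. For $sp=1$ and $p\ne2$,
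\[
\kappa=\frac{\omega\,(2-p)}{1-(1-\theta)^{2-p}} .
\]

\underline{Example 2}. For $p=2$ and \eqref{frac} with $\alpha=2s$ we obtain, up to a constant factor in the operator, the fractional porous medium or fast diffusion equation \cite{PQRV} with reaction,
\[
u_t+(-\Delta)^su^m=f(u).
\]
Our results hold for all $m>0$, including the range in which the equation without reaction loses mass. For $s=1/2$ and $m=2$ one has $\kappa=\omega/{\rm artanh}\,\theta$.

\underline{Example 3}. Let $J$ be a compactly supported probability density satisfying $\mathbf{(J)}$, and let $f(u)=u^\beta(1-u)$. Then $u_t=J*u^m-u^m+f(u)$ has a traveling wave if and only if $m+\beta\ge2$. For the nonlocal $p$-Laplacian of \cite{AMRT} the criterion is $\beta(p-1)\ge1$.

\subsection{Related work and comments}
Linear nonlocal diffusion is well studied. Bistable waves were constructed in \cite{BFRW} for convolution operators and in \cite{AK,GZ} for the fractional Laplacian $(-\Delta)^s$. For the latter, ignition waves exist when $s>1/2$ \cite{MRS} and not otherwise, and monostable waves exist exactly when $(2s-1)(\beta-1)\ge1$ \cite{GH}. Monostable convolution equations are treated in \cite{Y,AC}, general L\'evy operators in \cite{BC}, and mixed local and nonlocal operators in \cite{BPQ}. When there is no wave, Fisher-KPP fronts move exponentially fast \cite{CR}. Zhang and Zlato\v s \cite{ZZ} obtained the linear cases of the orders $t^{1/\alpha}$ and $t^\gamma$ above; see also \cite{CGZ,BCL1,BCL2}. Their sharp bounds do not cover $\alpha=1$.

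For local nonlinear diffusion the wave equation is an ODE. The thresholds $m+\beta=2$ and $m(p-1)=1$, both special cases of equality in \eqref{mp}, appear in that setting in \cite{AG} and \cite{AV}.

For diffusion that is both nonlinear and nonlocal, the closest work is that of Stan and V\'azquez \cite{SV}. They proved exponential spreading, and hence the absence of waves, for the equation of Example 2 with a Fisher-KPP reaction and $m>(N-2s)_+/N$. We know of no earlier construction of a traveling wave for the nonlinear equations of Examples 1 and 2, and of no result on their spreading rates under $\mathbf{(f_I)}$ or under $\mathbf{(f_M)}$ with $\beta>1$.

The linear theory uses heat kernels, extension problems and linearisation about the wave, none of which is available here. We use instead two properties of the flux of a monotone profile: it is nonnegative, and it is controlled at most points by a Hardy--Littlewood maximal function. These give compactness, bounds on the speed and decay of the profile. Several other ingredients are borrowed.
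\begin{itemize}
\item An integrated form of the wave equation is used in the linear setting in \cite{BPQ}.
\item Fixing the speed by a normalisation on a bounded interval, and approximating a monostable reaction by ignition reactions, are classical devices; see \cite{BNS}.
\item Du, Li and Zhou \cite{DLZ} and Du and Ni \cite{DN} use an integral operator like the one in Lemma \ref{Lbox}. They obtain a solution on a half-line (a semi-wave) by excluding a limit on the whole line, and then use it as a comparison function. We do so in Subsection \ref{Sfin}.
\item Lemma \ref{Luniq} is an $L^1$ version of the sliding method of Berestycki and Nirenberg, and Lemma \ref{Lnear} is akin to estimates in \cite{KKL}.
\end{itemize}

We do not treat uniqueness of bistable waves, the full set of monostable wave speeds, or the spreading rate for $\beta=1$. When both $m\ne1$ and $p\ne2$ we do not prove uniqueness for the Cauchy problem, and Theorems \ref{T3} and \ref{T4} apply to every limit of \eqref{reg}.

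\subsection{Organisation of the paper}
Section 2 develops the flux estimates and proves Theorem \ref{T1}. Section 3 proves Theorem \ref{T2}. Section 4 sets up the Cauchy problem and proves Theorem \ref{T3}(i). The remaining parts of Theorem \ref{T3} are proved in Section 5, and Theorem \ref{T4} in Section 6.

\section{Traveling waves for bistable and ignition reactions}

\subsection{Preparatory results on the flux}
The two lemmas of this subsection hold for any increasing homeomorphism $\varphi$ of $[0,1]$ and any continuous $f$. We may therefore combine them with the reflection
\begin{equation}\label{refl}
\phi(x)\to1-\phi(-x),\quad \varphi(u)\to1-\varphi(1-u),\quad f(u)\to-f(1-u),\quad c\to-c,
\end{equation}
which preserves \eqref{tw}. Note that $F_r$ is lower semicontinuous by Fatou's lemma, and that
\begin{equation}\label{tail}
0\le F_\infty-F_r\le\Lambda(r).
\end{equation}

\begin{lemma}\label{Lmax}
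Let $\phi$ be a profile, $w=\varphi(\phi)$, $a<b$, $0<r<\infty$ and $h:=w(a-r)-w(b+r)\le1$. Then for every $\xi>0$,
\[
\big|\{x\in(a,b):\ F_r(x)>\Gamma(r)\xi^{p-1}\}\big|\le 2h/\xi .
\]
In particular $F_r\le\Gamma(r)\big(3h/(b-a)\big)^{p-1}$ on a subset of $(a,b)$ of positive measure.
\end{lemma}

\begin{proof}
Let $M(x)$ be the supremum of $(w(y)-w(z))/(z-y)$ over $a-r<y<x<z<b+r$. The weak type maximal inequality on the line, applied to the measure $|dw|$ on $(a-r,b+r)$, gives $|\{M>\xi\}|\le2h/\xi$. For $x\in(a,b)$, $\tau<r$ and $x<y<x+\tau$ we have $B_\tau(y)\le(\tau M(x))^{p-1}$. Hence $F_r(x)\le\Gamma(r)M(x)^{p-1}$.
\end{proof}

For a solution of \eqref{tw}, identities and limits involving $F_r$ are understood outside a null set.

\begin{lemma}\label{Lflux}
Let the profile $\phi$ solve \eqref{tw} on $(x_0,\infty)$, where $x_0\ge-\infty$, and let $\lambda:=\phi(\infty)$.
\begin{itemize}
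\item[\rm(i)] We have $f(\lambda)=0$, and $F_r(x)\to0$ as $x\to\infty$ for each $r<\infty$. The analogous statement holds at $-\infty$ if $x_0=-\infty$.
\item[\rm(ii)] Suppose that $f(\phi)\ge0$ on $(x_0,\infty)$ and that $\phi(x_0-)>\lambda$, where $\phi(x_0-)$ means $\phi(-\infty)$ if $x_0=-\infty$. Then $\mathbf{(J_1)}$ holds, $c>0$, and
\begin{equation}\label{id}
c\big(\phi(x)-\lambda\big)=F_\infty(x)+\int_x^\infty f(\phi)\,dy\quad\mbox{for }x>x_0 .
\end{equation}
\item[\rm(iii)] If $x_0=-\infty$ in {\rm(ii)}, then $\phi$ is continuous, $\phi>\lambda$ and $F_\infty\le c$ everywhere, and $F_\infty(\pm\infty)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{tw}, $F_r-c\phi$ agrees a.e.\ with a Lipschitz function $H$. Fix $\delta>0$. By Lemma \ref{Lmax}, $F_r=o(1)$ on a subset of $(x,x+\delta)$ of positive measure as $x\to\infty$. Since $\delta$ is arbitrary, $H\to-c\lambda$ and $F_r\to0$. Since $H'=G_r+f(\phi)\to f(\lambda)$, we get $f(\lambda)=0$. For $-\infty$ use \eqref{refl}.

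(ii) Fix $y_0$ with $\phi(y_0)>\lambda$ and put $\mu:=A(\phi(y_0),\lambda)>0$. Choose $a>\max\{x_0,y_0\}$ such that
\[
A(\phi(y_0),\phi(a))\ge\mu/2,\qquad A(\phi(a),\lambda)\le\mu/8,
\]
and let $r:=2(a-y_0)$. For $b>a$, $\tau>r$ and $\ell:=\min\{\tau,b-a\}$,
\[
\int_a^b\big(B_\tau(x)-B_\tau(x+\tau)\big)dx=\int_a^{a+\ell}B_\tau-\int_{b+\tau-\ell}^{b+\tau}B_\tau\ \ge\ \frac{\mu\ell}4-\frac{\mu\ell}8 .
\]
Here we used that $x-\tau\le y_0$ for $x<a+\ell/2$, and that $x-\tau\ge a$ in the last integral. Multiplying by $K(\tau)$ and integrating, we obtain
\[
\frac\mu8\int_r^\infty\min\{\tau,b-a\}K(\tau)\,d\tau\le\int_a^bG_r\le H(b)-H(a).
\]
Letting $b\to\infty$ gives $\mathbf{(J_1)}$. Now $F_\infty-F_r$ is Lipschitz with derivative $-G_r$, and it tends to $0$ at $\pm\infty$ by dominated convergence. So $(F_\infty-c\phi)'=f(\phi)$, and \eqref{id} follows from (i).

Since $\phi(x_0-)>\lambda$, there is a finite $x_1\ge x_0$ such that $\phi$ is nonconstant in every neighbourhood of $x_1$. As $K>0$ near $0$, we have $F_\infty(x_1)>0$, and so $F_\infty>0$ near $x_1$. Then \eqref{id} forces $c>0$.

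(iii) The limits of $F_\infty$ follow from the above. By \eqref{id}, $F_\infty\le c$ a.e., hence everywhere by lower semicontinuity. If $\int_0^1\tau K=\infty$, a jump of $\phi$ at $x$ would give $F_\infty(x)=\infty$. If $\int_0^1\tau K<\infty$, then $F_\infty$ is continuous, and so is $\phi$ by \eqref{id}. Finally, if $x_1:=\sup\{\phi>\lambda\}$ were finite, $F_\infty$ would be positive just to the right of $x_1$, contradicting \eqref{id}.
\end{proof}

\subsection{A regularised problem on bounded intervals}
Let $J_n:=\min\{J,n\}\in L^1(\R^N)$, and let $K_n\le K$ be its marginal. Put
\[
\Phi_n(r):={\rm sgn}(r)\min\{|r|^{p-1},M_n|r|\},\qquad\varphi_n(u):=\min\{u^m,M_nu\},
\]
and $A_n(a,b):=\Phi_n(\varphi_n(a)-\varphi_n(b))$. The constants $M_n\ge1$ are taken so large that
\begin{equation}\label{An}
(1+\|J_n\|_{L^1})\sup_{[0,1]^2}|A_n-A|\to0 .
\end{equation}
Each $A_n$ is Lipschitz, antisymmetric and nondecreasing in its first argument. For a kernel $0\le k\in L^1(\R)$, not necessarily even, and a Lipschitz reaction $g$, consider
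\begin{equation}\label{twn}
-c\psi'(x)=\int_\R A_n\big(\psi(x+\tau),\psi(x)\big)k(\tau)\,d\tau+g(\psi(x)).
\end{equation}
For this equation we form $B_\tau$, $F_r$, $G_r$ and $\Gamma$ with $(A_n,k)$ in place of $(A,K)$. Lemma \ref{Lmax} remains true with $w=\varphi_n(\psi)$, since $|\Phi_n|\le|\Phi|$. Equation \eqref{twn} becomes
\begin{equation}\label{twnF}
(F_1-c\psi)'=G_1+E+g(\psi),\qquad E(x):=\int_0^1B_\tau(x)\big(k(-\tau)-k(\tau)\big)d\tau .
\end{equation}
A sequence of such kernels $(k_j)$ is called \underline{admissible} if
\begin{itemize}
\item[(a)] $k_j\to K$ in $L^1(\{|\tau|>r\})$ for every $r>0$;
\item[(b)] $\sup_j\int_0^r\tau^pk_j(\tau)\,d\tau\to0$ as $r\to0$;
\item[(c)] $|k_j(-\tau)-k_j(\tau)|\le\ep_j\tau k_j(\tau)$ for $0<\tau<1$, where $\ep_j\to0$.
\end{itemize}
The sequence $(K_{n_j})$ is admissible whenever $n_j\to\infty$. Uneven kernels will arise from curved fronts in Section 4.

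\begin{lemma}\label{Lstab}
Let $(k_j)$ be admissible, $n_j\to\infty$, $c_j\to c$ and $g_j\to f$ uniformly. Let $I$ be $\R$ or an open half-line. Suppose the profiles $\psi_j$ converge pointwise to $\phi$ and solve \eqref{twn}, with data $(c_j,n_j,k_j,g_j)$, on open intervals that eventually contain each compact subset of $I$. Then $\phi$ solves \eqref{tw} on $I$. The same is true if instead the $\psi_j$ solve \eqref{tw} with $(c_j,g_j)$ in place of $(c,f)$.
\end{lemma}

\begin{proof}
We use the index $j$ for quantities attached to $\psi_j$. Let $I'=[a,a+1]\subset I$, and let $S_j<\infty$ be the essential supremum of $F_1^j$ on $I'$. For $0<\tau<1$,
\[
\tau\int_{I'}B_\tau\le\int_a^{a+\tau}B_\tau+\int_{I'}\int_x^{x+\tau}B_\tau(y)\,dy\,dx .
\]
In the case of \eqref{twn}, $F^j_1$ is continuous, so (c) gives $\int_{I'}|E^j|\le2\ep_jS_j$. In the other case $E^j=0$. By Lemma \ref{Lmax}, $F^j_1\le C$ on a subset of $I'$ of positive measure. Integrating \eqref{twnF} gives $S_j\le C+2\ep_jS_j$. Thus $S_j$ is bounded and $E^j\to0$ in $L^1(I')$.

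By (a), $G_1^j\to G_1$ and $F_1^j-F_r^j\to F_1-F_r$ pointwise and boundedly, for each $r\in(0,1)$. By (b) and Lemma \ref{Lmax}, $F^j_r$ and $F_r$ tend to $0$ in measure on $I'$ as $r\to0$, uniformly in $j$. Hence $F^j_1\to F_1$ in measure, and therefore in $L^1(I')$. We can now pass to the limit in \eqref{twnF}.
\end{proof}

By Helly's theorem every sequence of profiles has a pointwise convergent subsequence. We use this without further comment.

\begin{lemma}\label{Lbox}
Fix $n$, $k$ and $g$, with $g(0)=g(b)=0$ for some $b\in(0,1]$. Let $\ell_1,\ell_2>2$, $\sigma\in(0,1)$ and $c_-<c_+$. Then there are $c\in[c_-,c_+]$ and a profile $\psi$ solving \eqref{twn} on $(-\ell_1,\ell_2)$, with $\psi=b$ on $(-\infty,-\ell_1]$ and $\psi=0$ on $[\ell_2,\infty)$, such that
\begin{equation}\label{norm}
\int_0^1\psi\le\sigma\ \mbox{ if }c<c_+,\qquad\int_0^1\psi\ge\sigma\ \mbox{ if }c>c_- .
\end{equation}
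Moreover $\psi$ is Lipschitz on $(-\ell_1,\infty)$ if $c>0$, and on $(-\infty,\ell_2)$ if $c<0$.
\end{lemma}

\begin{proof}
The set $X$ of profiles with these exterior values is convex and compact in $L^1(-\ell_1,\ell_2)$. For $\psi\in X$ let $H[\psi]$ equal $M\psi$ plus the right side of \eqref{twn} on $(-\ell_1,\ell_2)$, and equal $M\psi$ elsewhere. For large $M$ the first expression is order preserving in $\psi$, commutes with translations, and takes the constants $0$ and $b$ to $0$ and $Mb$. Hence $H[\psi]$ is nonincreasing on $\R$ with values in $[0,Mb]$. Define
\[
P(x):=\int_0^\infty e^{-Mt}H[\psi](x+ct)\,dt,\qquad\mbox{so that}\quad MP-cP'=H[\psi].
\]
Let $\tilde\psi\in X$ equal $P$ on $(-\ell_1,\ell_2)$, and let $\tilde c$ be the point of $[c_-,c_+]$ nearest to $c+\int_0^1\psi-\sigma$. The map $(c,\psi)\mapsto(\tilde c,\tilde\psi)$ is continuous, also at $c=0$, because translations are continuous in $L^1$. By Schauder's theorem it has a fixed point, which satisfies \eqref{twn} and \eqref{norm}. If $c>0$, then $P$ is Lipschitz and $P(\ell_2)=0$. If $c<0$, then $P$ is Lipschitz and $P(-\ell_1)=b$.
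\end{proof}

\subsection{Bistable waves: Proof of Theorem \ref{T1}(i)}
Apply Lemma \ref{Lbox} with $k=K_n$, $g=f$, $b=1$, $\ell_1=\ell_2=n$, $\sigma=\theta$ and $c_\pm=\pm2C_0$, where $C_0$ is found in Step 1. Call the result $(c_n,\psi_n)$.

{\bf Step 1.} We bound the speeds. Choose $r$ with $\int_{|\tau|>r}K\le\min_{[\theta/3,2\theta/3]}|f|$. If $c_n>0$, then $\psi_n(0)\ge\theta$, so there are $0<y_1<y_2<n$ with $\psi_n(y_1)=2\theta/3$ and $\psi_n(y_2)=\theta/3$. On $(y_1,y_2)$ we have $G_r+f(\psi_n)\le0$. Lemma \ref{Lmax} provides $x\in(y_1-1,y_1)$ with $F_r(x)\le3^{p-1}\Gamma(r)$. Integrating $(F_r-c_n\psi_n)'=G_r+f(\psi_n)$ over $(x,y_2)$ and using $F_r(y_2)\ge0$, we get
\[
c_n\theta/3\le3^{p-1}\Gamma(r)+2\|f\|_\infty .
\]
Negative speeds are bounded in the same way after the reflection \eqref{refl}. Thus $|c_n|\le C_0$, with $C_0$ independent of $n$ and $c_\pm$. By \eqref{norm}, $\int_0^1\psi_n=\theta$. We may assume $c_n\to c$.

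{\bf Step 2.} We pass to the limit. Put
\[
x_n:=\sup\{\psi_n\ge\tfrac{1+\theta}2\}\in[-n,1],\qquad y_n:=\sup\{\psi_n\ge\tfrac\theta2\}\in[0,n].
\]
Suppose $y_n-x_n\to\infty$ along a subsequence. By Lemma \ref{Lstab}, a limit $\phi$ of $\psi_n(\cdot+x_n)$ solves \eqref{tw} on $(0,\infty)$. It satisfies $\phi(0-)\ge\frac{1+\theta}2$, and $\frac\theta2\le\phi\le\frac{1+\theta}2$ on $(0,\infty)$. Lemma \ref{Lflux}(i) gives $\phi(\infty)=\theta$. So $f(\phi)\ge0$, and Lemma \ref{Lflux}(ii) gives $c>0$. The same argument for a limit of $\psi_n(\cdot+y_n)$, reflected by \eqref{refl}, gives $c<0$. This is a contradiction.

Hence $x_n$ and $y_n$ are bounded. A limit $\phi$ of $\psi_n$ then solves \eqref{tw} on $\R$, with $\phi(-\infty)>\theta>\phi(\infty)$. By Lemma \ref{Lflux}(i) it is a traveling wave. \qed

\subsection{Ignition waves: Proof of Theorem \ref{T1}(ii)}
In this subsection $f$ satisfies $\mathbf{(f_I)}$. The necessity of $\mathbf{(J_1)}$ is contained in Lemma \ref{Lflux}(ii). Sufficiency follows from the next two lemmas.

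\begin{lemma}\label{Lpos}
Fix $\sigma\in(0,1)$ and $c_+>0=c_-$. Let $(c_j,\psi_j)$ be given by Lemma \ref{Lbox} for an admissible sequence of kernels, with $n\to\infty$, $\ell_2\to\infty$, $b\to1$ and $g\to f$ uniformly as $j\to\infty$. Then $\liminf c_j>0$.
\end{lemma}

\begin{proof}
Suppose $c_j\to0$ along a subsequence. Then $\int_0^1\psi_j\le\sigma$ for large $j$. Fix $\sigma'\in(\max\{\sigma,\theta\},1)$ and let $x_j:=\sup\{\psi_j\ge\sigma'\}\in[-\ell_1,1]$. A limit $\phi$ of $\psi_j(\cdot+x_j)$ solves \eqref{tw} on $(0,\infty)$ with $c=0$, and $\phi(0-)\ge\sigma'\ge\phi(\infty)$. Lemma \ref{Lflux}(i) gives $\phi(\infty)\le\theta$. Then Lemma \ref{Lflux}(ii) gives $c>0$, a contradiction.
\end{proof}

Assume $\mathbf{(J_1)}$. Then the nonincreasing function
\[
\varpi(y):=\inf_{r>0}\big\{\Gamma(r)(3/y)^{p-1}+\Lambda(r)\big\}
\]
tends to $0$ as $y\to\infty$. By Lemma \ref{Lmax} and \eqref{tail}, every interval of length $y$ contains points where $F_\infty$ is at most $\varpi(y)$ plus an arbitrarily small amount. This also holds for the flux formed with $(A_n,K_n)$.

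\begin{lemma}\label{Lign}
Let $(c,\psi)$ be given by Lemma \ref{Lbox} with $k=K_n$, $g=f$, $b=1$, $\sigma=\theta$, $c_-=0$ and $c_+=1+(\varpi(1)+\|f\|_\infty)/\theta$. If $c>0$, then $\psi(0)\ge\theta$ and
\begin{equation}\label{decay}
c\,\psi(1+y)\le\varpi(y)\quad\mbox{for }y>0 .
\end{equation}
Every sequence of such pairs with $n,\ell_1,\ell_2\to\infty$ has a subsequence converging to a traveling wave and its speed.
\end{lemma}

\begin{proof}
Let $c>0$. Integrating $(F_\infty-c\psi)'=f(\psi)$ up to $\ell_2$, where $\psi=0$, gives
\begin{equation}\label{ineq}
c\psi(x)\le F_\infty(x)+\int_x^\infty f(\psi)\,dy\quad\mbox{for }x>-\ell_1 .
\end{equation}
By \eqref{norm}, $\psi(0)\ge\theta$, so $\psi(y_0)=\theta$ for some $y_0\ge0$. Using \eqref{ineq} on $(y_0-1,y_0)$, we get $c\theta\le\varpi(1)+\|f\|_\infty$. Thus $c<c_+$, and \eqref{norm} gives $\psi(1)\le\theta$. Hence $c\psi\le F_\infty$ on $(1,\infty)$, which implies \eqref{decay}.

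Now let $n,\ell_1,\ell_2\to\infty$. By Lemmas \ref{Lpos} and \ref{Lstab}, a subsequence converges to a solution $\phi$ of \eqref{tw} on $\R$ with a speed $c>0$. We have $\phi(0)\ge\theta$, and $\phi(\infty)=0$ by \eqref{decay}. Lemma \ref{Lflux} gives $\int_\R f(\phi)=c\phi(-\infty)>0$. So $\phi(-\infty)$ is a zero of $f$ larger than $\theta$, that is, $\phi(-\infty)=1$.
\end{proof}

\subsection{Uniqueness: Proof of Theorem \ref{T1}(iii)}
We prove a slightly stronger statement, which is needed in Section 4.

\begin{lemma}\label{Luniq}
Let $f$ satisfy $\mathbf{(f_I)}$ and be nonincreasing on $[\theta',1]$, where $\theta<\theta'<1$. Let $\phi_2$ be a traveling wave with speed $c_2$. Let the profile $\phi_1$ solve \eqref{tw} on $\R$ with speed $c_1$, with $\phi_1(-\infty)=1$ and $\phi_1(\infty)\le\theta$. Then $c_1\ge c_2$. If $c_1=c_2$ and $J>0$ everywhere, then $\phi_1$ is a translate of $\phi_2$.
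\end{lemma}

\begin{proof}
{\bf Step 1.} We enlarge the class of test functions. Write
\[
\mathcal E(\zeta):=\iint_{y<z}|\zeta(y)-\zeta(z)|^pK(z-y)\,dy\,dz .
\]
By Lemma \ref{Lflux}(iii), $w_i:=\varphi(\phi_i)$ is continuous and $\mathcal E(w_i)=\int F_\infty\,|dw_i|\le c_i$. We claim that
\begin{equation}\label{test}
\iint_{y<z}A\big(\phi_i(y),\phi_i(z)\big)\big(\zeta(z)-\zeta(y)\big)K(z-y)\,dy\,dz=c_i\int\zeta\,|d\phi_i|-\int\zeta f(\phi_i)\,dx
\end{equation}
for every continuous $\zeta$ of bounded variation with $\mathcal E(\zeta)<\infty$. For smooth $\zeta$ this follows from \eqref{weak}, \eqref{id} and $F_\infty(\pm\infty)=0$. In general, mollifications $\zeta_\ep$ satisfy $\zeta_\ep\to\zeta$ uniformly and $\mathcal E(\zeta_\ep-\zeta)\to0$, and we pass to the limit by H\"older's inequality.

{\bf Step 2.} We derive a Kato inequality. Let $\Omega:=\{\phi_2>\phi_1\}$. Take $\zeta=\min\{1,j(w_2-w_1)_+\}$ and subtract \eqref{test} for $i=2$ from \eqref{test} for $i=1$. The resulting integrand on the left is nonnegative, since $\Phi$ is increasing. The functions $\phi_1$ and $\phi_2$ have equal limits at both ends of each component of $\Omega$, including infinite ends. Hence $\int_\Omega|d\phi_1|=\int_\Omega|d\phi_2|=:V$. Letting $j\to\infty$ and using Fatou's lemma, we obtain
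\begin{equation}\label{kato}
D+(c_2-c_1)V\le\int_\Omega\big(f(\phi_2)-f(\phi_1)\big)dx,
\end{equation}
where
\[
D:=\int_\Omega\int_{\R\setminus\Omega}\Big[A\big(\phi_2(x),\phi_2(y)\big)-A\big(\phi_1(x),\phi_1(y)\big)\Big]K(x-y)\,dy\,dx .
\]
The expression in square brackets is strictly positive.

{\bf Step 3.} We compare the speeds. For $\lambda\in(\theta,\theta')$ let $X_i(\lambda):=\max\{x:\phi_i(x)=\lambda\}$. The function $X_2-X_1$ is bounded above. Given $\ep\ge0$, translate $\phi_2$ so that the essential supremum of $X_2-X_1$ equals $\ep$. If $X_2(\lambda)>X_1(\lambda)$, then $X_2(\lambda)\in\Omega$. So the set of such $\lambda$ has measure at most $V$, and $V>0$ if $\ep>0$. Since $f'\le0$ a.e.\ outside $(\theta,\theta')$, the right side of \eqref{kato} is at most
\[
L_f\int_\theta^{\theta'}(X_2-X_1)_+\,d\lambda\le L_f\,\ep V .
\]
Thus $c_2-c_1\le L_f\ep$ for every $\ep>0$, and $c_1\ge c_2$.

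{\bf Step 4.} Suppose $c_1=c_2$ and $J>0$, so that $K>0$. Take the translate with $\ep=0$. Then $D=0$, so $\Omega$ is empty or has full measure. In the second case some $x\in\Omega$ has $\phi_1(x)\in(\theta,\theta')$. Then $X_1<x<X_2$ on an interval of levels, contrary to $\ep=0$. Hence $\phi_2\le\phi_1$.

Suppose $\phi_2<\phi_1$ on a compact interval $I$ of positive length. Apply \eqref{kato} to $\phi_2(\cdot-\ep)$ with $\ep>0$ small. There is a fixed bounded interval $Q$ outside which $\phi_1\ge\theta'$ or $\phi_2(\cdot-\ep)\le\theta$. Outside $Q$ the integrand on the right of \eqref{kato} is nonpositive. By uniform continuity of $\phi_2$, the right side is therefore at most $o(1)|\Omega\cap Q|$ as $\ep\to0$. On the other hand, the pairs $x\in\Omega\cap Q$, $y\in I$ give $D\ge a|\Omega\cap Q|$, with $a>0$ independent of $\ep$. Finally $|\Omega\cap Q|>0$, because the points $X_2(\lambda)\in\Omega$ of Step 3 are interior to $\Omega\cap Q$. This contradiction shows that $\phi_1=\phi_2$.
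\end{proof}

\section{A sharp criterion for monostable traveling waves}

This section proves Theorem \ref{T2}. We put $q:=1/(\beta-1)$ if $\beta>1$, so that $q\beta=q+1$. The letters $a$ and $C$ denote positive constants. By Lemma \ref{Lflux}, a traveling wave for a nonnegative reaction $g$ is continuous and positive, has speed $c>0$, and satisfies
\begin{equation}\label{mono}
c\phi=F_\infty+I,\qquad I(x):=\int_x^\infty g(\phi)\,dy,\qquad I(-\infty)=c .
\end{equation}

\subsection{Necessity}
Let $\phi$ be a traveling wave for $f$, with $\phi(0)=1/2$.

{\bf Step 1.} We prove $\mathbf{(J^\beta)}$. For large $x$ we have $-I'\ge a\phi^\beta\ge a(I/c)^\beta$. So $I(x)=O(x^{-q})$ if $\beta>1$, and $I$ decays exponentially if $\beta=1$. Since $ax\phi(2x)^\beta\le I(x)$, the same is true of $\phi$. For large $x$, the jumps from $(-\infty,0)$ to $(x,\infty)$ give
\[
c\phi(x)\ge F_\infty(x)\ge a\int_x^\infty(\tau-x)K(\tau)\,d\tau\ge\frac a2\Lambda(2x).
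\]
This proves $\mathbf{(J^\beta)}$.

{\bf Step 2.} We prove \eqref{mp}, which reads $m+\beta-1\ge\nu:=1/(p-1)$. We may assume $m<\nu$. Fix $h>0$ with $K(3h)>0$, and let $w=\phi^m$. The jumps from $(x-h,x)$ to $(x+h,x+2h)$ cross every point of $(x,x+h)$. Hence \eqref{mono} gives
\[
h^2K(3h)\big(w(x)-w(x+h)\big)^{p-1}\le c\phi(x)\quad\mbox{for all }x .
\]
Let $x$ be large and $\lambda:=\phi(x)$. To the right of $x$, the function $w$ drops by at most $C\lambda^\nu$ on each interval of length $h$. Therefore $\phi\ge\lambda/2$ on $(x,x+a\lambda^{m-\nu})$, and
\[
c\lambda\ge I(x)\ge a\lambda^{\beta+m-\nu}.
\]
Letting $\lambda\to0$ gives $\beta+m-\nu\ge1$.

\subsection{Sufficiency}
Assume $\mathbf{(J^\beta)}$ and \eqref{mp}. For $j\ge2$ the reaction $f_j(u):=\min\{f(u),(ju-1)_+\}$ satisfies $\mathbf{(f_I)}$ with $\theta=1/j$. Moreover $f_j\to f$ uniformly, and $f_j(u)\le Cu^\beta$ on $[0,1]$. Since $\mathbf{(J^\beta)}$ implies $\mathbf{(J_1)}$, Theorem \ref{T1}(ii) gives traveling waves $(c_j,\phi_j)$ for $f_j$.

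It suffices to show that $c_j$ is bounded. Indeed, we may then normalise $\phi_j(0)=1/2$ and pass to a limit by Lemma \ref{Lstab}. By Lemma \ref{Lflux}(i) the limit is a traveling wave for $f$. Below we drop the index $j$, and all constants are independent of it.

{\bf Case 1.} $\beta>1$. We have $I(-\infty)=c$, and $I=0<c\phi/2$ for large $x$. So there is a largest point at which $I=c\phi/2$, and we translate it to $0$. Then $c\phi\le2F_\infty$ on $(0,\infty)$. For $y\ge1$, Lemma \ref{Lmax} on $(3y/4,y)$ with $r=y/4$, together with \eqref{tail}, gives
\begin{equation}\label{boot}
c\phi(y)\le2\Gamma(y)\left(\frac{12\,\phi(y/2)^m}{y}\right)^{p-1}+2\Lambda(y/4).
\end{equation}
Let $\delta:=(p-1)(1+mq)-q$. Then $\delta\ge0$ by \eqref{mp}, and $\delta>p-1-q$. A dyadic decomposition and $\mathbf{(J^\beta)}$ give
\[
\Gamma(y)\le\Gamma(1)+C\sum_{0\le i\le\log_2y}2^{i(p-1-q)}\le Cy^\delta\quad\mbox{for }y\ge1 .
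\]
Hence, if $\phi(y/2)\le(y/2)^{-q}$, then \eqref{boot} yields $c\phi(y)\le C_1y^{-q}$.

Suppose $c\ge C_1$. The bound $\phi(y)\le y^{-q}$ is trivial for $0<y\le1$, and by induction over dyadic intervals it holds for all $y>0$. With $\lambda:=\phi(0)>0$ we obtain
\[
\frac{c\lambda}2=I(0)\le C\int_0^\infty\min\{\lambda,y^{-q}\}^\beta dy=C_2\lambda .
\]
Thus $c\le\max\{C_1,2C_2\}$.

{\bf Case 2.} $\beta=1$. Now \eqref{mp} says $m(p-1)\ge1$, so $B_\tau(y)\le\phi(y-\tau)$. Translate so that $\phi(0)=1/j$. Choose $\mu>0$ with $\int_1^\infty\tau e^{\mu\tau}K<\infty$, and put
\[
\rho(x):=1+e^{-\mu x},\qquad S:=\sup_\R\phi/\rho\in(0,1].
\]
Since $I=0$ on $[0,\infty)$, we have $I\le CS\rho$ on $\R$. Also
\[
F_\infty(\xi)-F_1(\xi)\le\int_1^\infty\tau\phi(\xi-\tau)K(\tau)\,d\tau\le CS\rho(\xi).
\]
Given $x$, Lemma \ref{Lmax} provides a set of $\xi\in(x-1,x)$ of positive measure with $F_1(\xi)\le C\phi(x-2)^{m(p-1)}\le CS\rho(x)$. Then \eqref{mono} gives $c\phi(x)\le c\phi(\xi)\le CS\rho(x)$. Dividing by $\rho(x)$ and taking the supremum, we get $c\le C$. This completes the proof of Theorem \ref{T2}. \qed

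\section{Spreading speed}

From now on $J$ is given by \eqref{frac}, and $f$ satisfies $\mathbf{(f_I)}$ or $\mathbf{(f_M)}$. We fix $R_*$ such that $u_0$ vanishes outside $\mathbb B_{R_*}$.

\subsection{Solutions and comparison results}
Let $\cL_n$ be the operator $\cL$ formed with $(A_n,J_n)$. The regularised problem
\begin{equation}\label{reg}
\partial_tu_n=\cL_n[u_n]+f(u_n),\qquad u_n(0)=u_0,
\end{equation}
is a Lipschitz ODE in the space of bounded integrable Borel functions.

It has the following comparison principle. Let $v(t,x)$ be a Borel function with values in $[0,1]$ that is absolutely continuous in $t$. Suppose $v(0)\le u_n(0)$, and $v_t\le\cL_n[v]+f(v)$ wherever $v>u_n$. Then $v\le u_n$. Indeed, where $v>u_n$, the monotonicity and Lipschitz continuity of $A_n$ give $\partial_t(v-u_n)\le C\sup_x(v-u_n)_+$, and Gronwall's lemma applies. The same holds with all inequalities reversed, and then $v(\cdot,x)$ may also have an upward jump. The same argument shows that $0\le u_n\le1$.

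Next let $v$ and $\tilde v$ solve \eqref{reg} with integrable data and with reactions $\mu f$ and $\tilde\mu f$, where $0\le\mu\le\tilde\mu$. By antisymmetry and monotonicity of $A_n$, the integral of $\cL_n[v]-\cL_n[\tilde v]$ over $\{v>\tilde v\}$ is nonpositive. As $f\ge0$, it follows that
\begin{equation}\label{contr}
\|(v-\tilde v)_+(t)\|_{L^1}\le e^{\mu L_ft}\,\|(v-\tilde v)_+(0)\|_{L^1}.
\end{equation}

A weak solution of \eqref{eq} is a function $0\le u\le1$ in $C([0,\infty);L^1_{loc})\cap L^\infty_{loc}([0,\infty);L^1)$ such that $\iint|u^m(y)-u^m(x)|^pJ(y-x)\,dx\,dy$ is integrable on bounded time intervals and, for all $\zeta\in C_c^\infty(\R^N)$,
\[
\frac d{dt}\int u\zeta=-\frac12\iint A\big(u(y),u(x)\big)\big(\zeta(y)-\zeta(x)\big)J(y-x)\,dx\,dy+\int f(u)\zeta .
\]

\begin{lemma}\label{Lsol}
Let $u_0\in L^1(\R^N)$ with $0\le u_0\le1$. The sequence $(u_n)$ is precompact in $C([0,T];L^1_{loc})$ for every $T$, and each of its limits is a weak solution. If $m=1$ or $p=2$, the weak solution is unique.
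\end{lemma}

\begin{proof}
By \eqref{contr}, the functions $u_n(t)$, $t\le T$, are bounded in $L^1$ and equicontinuous in $L^1$ under translations. Let $p':=p/(p-1)$. Multiplying \eqref{reg} by $\varphi_n(u_n)$ and using $|\Phi_n(r)|^{p'}\le r\Phi_n(r)$, we find that
\[
Z_n:=A_n\big(u_n(t,y),u_n(t,x)\big)J_n(y-x)^{1/p'}
\]
is bounded in $L^{p'}((0,T)\times\R^{2N})$. By H\"older's inequality, $t\mapsto\int u_n\zeta$ is equicontinuous. This gives precompactness. Along a convergent subsequence, $Z_n$ converges a.e.\ and hence weakly, while $(\zeta(y)-\zeta(x))J_n^{1/p}$ converges in $L^p$. So the limit is a weak solution.

If $m=1$, test the difference of the equations for two weak solutions with their difference. Monotonicity of $\Phi$ and Gronwall's lemma in $L^2$ give uniqueness. If $p=2$, we use \cite[Theorem 2.3]{TEJ}. It states that two distributional solutions in $L^1\cap L^\infty\cap C([0,T];L^1_{loc})$ of $u_t+(-\Delta)^{\alpha/2}\varphi(u)=g$, with $\varphi$ continuous and nondecreasing and with bounded integrable data and sources, satisfy
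\[
\|(u-\tilde u)_+(t)\|_{L^1}\le\|(u-\tilde u)_+(0)\|_{L^1}+\int_0^t\|(g-\tilde g)_+\|_{L^1}\,dt' .
\]
We take $g=f(u)$ and $\tilde g=f(\tilde u)$ and apply Gronwall's lemma.
\end{proof}

Let $u$ be a solution, and let $n$ run along the subsequence defining it. We shall use the following consequence of \eqref{contr} and of the convergence $u_n(t_0)\to u(t_0)$ in $L^1_{loc}$.
\begin{itemize}
\item[$(*)$] Let $v_0\le u(t_0)$ have compact support, and let $v_n$ solve \eqref{reg} with initial value $v_0$. If $v_n(t)\ge w$ for all large $n$, then $u(t_0+t)\ge w$ a.e.
\end{itemize}

Let $\cM_n$ be the operator $\cL$ formed with $(A,J_n)$. By \eqref{An}, $\cM_n[v]-\cL_n[v]\to0$ uniformly over all $0\le v\le1$. We call $v$ a \underline{strict lower solution} if $v(0)$ has compact support and, for some $\delta>0$ and all large $n$,
\[
v_t\le\cM_n[v]+f(v)-\delta\quad\mbox{wherever }v>0 .
\]
We call $v$ a \underline{strict upper solution} if $v_t\ge\cM_n[v]+f(v)+\delta$ wherever $v<1$. In the first case, $v(0)\le u(t_0)$ implies $v(t)\le u(t_0+t)$, by comparison and $(*)$. In the second case, $v(0)\ge u_0$ implies $v\ge u$.

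\subsection{Estimates for the operator}
Our comparison functions depend on $x$ through
\[
d(x)=|x|-\rho,\ \ \rho>0\quad\mbox{(radial case)},\qquad\mbox{or}\qquad d(x)=x\cdot e-\rho\quad\mbox{(planar case)}.
\]

\begin{lemma}\label{Lnear}
Let $d=d(x)>0$, and let $w\in C^1([d/2,2d])$ satisfy
\begin{equation}\label{h}
|\Phi(w')|\le hd^{1-p},\qquad{\rm Lip}\,\Phi(w')\le hd^{-p}.
\end{equation}
Then, with $C$ depending only on $N$, $p$ and $\alpha$,
\[
\left|\int_{|z|<d/2}\Phi\big(w(d(x+z))-w(d)\big)J_n(z)\,dz\right|\le Chd^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\tau:=d(x+z)-d(x)$, so that $|\tau|\le|z|$. Since $\Phi$ is multiplicative, the mean value theorem gives
\[
\Phi\big(w(d+\tau)-w(d)\big)=\Phi(w'(d))\Phi(\tau)+O(hd^{-p}|z|^p).
\]
In the planar case $\Phi(\tau)$ is odd in $z$. In the radial case, with $e=x/|x|$, we have $z\cdot e\le\tau\le z\cdot e+|z|^2/d$. So the mean of $\Phi(\tau)$ over the sphere $|z|=r<d/2$ lies between $0$ and
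\[
Cr^{p-1}\int_{S^{N-1}}\big(\Phi(\xi_1+r/d)-\Phi(\xi_1)\big)d\xi\le Cr^p/d .
\]
The last inequality holds because $\int_{S^{N-1}}|\xi_1+t|^{p-2}d\xi$ is bounded for $0\le t\le1/2$. In both cases the integral in the lemma is bounded by $Chd^{-p}\int_{|z|<d/2}|z|^pJ\le Chd^{-\alpha}$.
\end{proof}

Note that \eqref{h} holds with a bounded $h$ if $w'\neq0$, $|w'|\le C/d$ and $|w''|\le C|w'|/d$.

A \underline{ramp} is a nonincreasing Lipschitz function $\Psi:\R\to[0,\infty)$, constant near $\pm\infty$, such that $\Psi^m\in C^1$ and $\Phi((\Psi^m)')$ is Lipschitz. A continuous function is a ramp if it is constant on each side of an interval $(\xi_0,\xi_1)$, is locally $C^{1,1}$ with negative derivative inside, and has the form $\Psi(\xi_i)\mp C|\xi-\xi_i|^k$ near the ends, with $k$ large. All ramps below are of this kind.

\begin{lemma}\label{Llog}
Let $\Psi$ be a ramp, $L>0$ and $0<\ep\le1$. Put $V:=\Psi(\ep\ln(d/L))$ for $d>0$ and $V:=\Psi(-\infty)$ for $d\le0$. Let $v:=\min\{1,V\}$ and $b:=\min\{1,\Psi(-\infty)\}$.
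\begin{itemize}
\item[\rm(i)] At points where $d>0$ and $V\le1$, and for $n\ge(d/2)^{-N-\alpha}$,
\[
d^\alpha\cM_n[v]\le\omega A(b,v)+o(1),
\]
with equality if $\Psi\le1$. The term $o(1)$ tends to $0$ uniformly as $\ep\to0$ and, in the radial case, $d/\rho\to0$. If $\inf\Psi>0$, it is also uniform over the ramps $\Psi+a$, $0\le a\le1$.
\item[\rm(ii)] If $\Psi\le1$ and $v=b$ for $d\le d_0$, where $d_0>0$, then $|\cM_n[v]|\le C(\Psi)d_0^{-\alpha}$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
As a function of $d$, $w=V^m$ satisfies \eqref{h} with $h=C\ep^{p-1}$. If $\inf\Psi>0$, the constant is uniform over the ramps $\Psi+a$. So the part of $d^\alpha\cM_n[V]$ coming from $|z|<d/2$ is $O(\ep^{p-1})$. Replacing $V$ by $v$ can only decrease this part. The remaining part of $d^\alpha\cM_n[v]$ is
\[
\int_{|\xi|>1/2}A\big(v(x+d\,\xi),v(x)\big)|\xi|^{-N-\alpha}\,{\rm d}\xi .
\]
With $e=x/|x|$ in the radial case, $d(x+d\,\xi)/d$ tends to $1+\xi\cdot e$ locally uniformly. Hence $v(x+d\,\xi)=b$ eventually if $\xi\cdot e<-1$, while $v(x+d\,\xi)-v(x)=O(\ep)$ if $\xi\cdot e>-1$. Dominated convergence proves (i).

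For $d\ge d_0/2$ the same splitting gives $|\cM_n[v]|\le Cd^{-\alpha}$. For $d\le d_0/2$, $v$ is constant within distance $d_0/2$ of $x$. This proves (ii).
\end{proof}

\begin{lemma}\label{Lgrow}
Let $\theta<b\le b'<1$. There are $R_0,a>0$ such that for each $R\ge R_0$ there is a strict lower solution $v$ on $[0,\infty)$ with $v(0)\le b\one_{\mathbb B_R}$ and
\[
v(t,x)=\min\{b',b+aR^{-\alpha}t\}\quad\mbox{for }|x|\le R/2+aR^{1-\alpha}t .
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be a ramp equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
\[
v:=\min\{b',b+aR^{-\alpha}t\}\,V,\qquad V:=\Psi\Big(\ep\ln\frac{d}{\eta R}\Big),\qquad d:=|x|-\frac R2-aR^{1-\alpha}t,
\]
with $V=1$ for $d\le0$. Put $\theta':=(\theta+b)/2$. Where $0<v\le\theta'$, we have $V\le\theta'/b<1$ and $\eta R\le d\le e^{1/\ep}\eta R$. Fix first $\ep$ and then $\eta$ small. Then $v(0)$ vanishes outside $\mathbb B_R$. By Lemma \ref{Llog}(i) and the homogeneity of $A$, we have $\cM_n[v]\ge a_1R^{-\alpha}$ where $0<v\le\theta'$, with $a_1>0$ independent of $R$ and $a$.

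Everywhere $v_t\le CaR^{-\alpha}$, so a small $a$ gives the required inequality in this region. Where $v\ge\theta'$ we have $f(v)\ge\min_{[\theta',b']}f>0$, while $v_t$ and $\cM_n[v]$ are $O(R^{-\alpha})$ by Lemma \ref{Llog}(ii). It remains to take $R$ large.
\end{proof}

Using the lemma first with $b'=b$ and then with $b'$ close to $1$, we see that spreading happens if $u_0\ge b>\theta$ on a large ball. Also, if spreading happens, then for each $b<1$ there is $a_b>0$ such that
\begin{equation}\label{lin}
u(t)\ge b\ \mbox{ on }\mathbb B_{a_bt}\quad\mbox{for }t\gg1 .
\end{equation}

\subsection{Finite spreading speed: Proof of Theorem \ref{T3}(i)}\label{Sfin}
We do not compare $u$ with the traveling wave, which is only a weak solution. We compare $u_n$ with solutions of \eqref{twn} on half-lines, and use Lemma \ref{Luniq} to control their speeds.

{\bf Step 1.} The upper bound. Let $c>c_0$. By Lemma \ref{Lign} and Theorem \ref{T1}(iii), there is $\ell$ such that the speeds in Lemma \ref{Lign} lie in $[c_0/2,c]$ whenever $n,\ell_1,\ell_2\ge\ell$. Fix $n\ge\ell$ and $\ell_1=\ell$, and let $\ell_2\to\infty$ along a subsequence. We obtain $c_n\in[c_0/2,c]$ and a profile $\psi_n$ that equals $1$ on $(-\infty,-\ell]$, is a Lipschitz solution of \eqref{twn} on $(-\ell,\infty)$ with $k=K_n$ and $g=f$, and satisfies \eqref{decay}. By comparison,
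\[
u_n(t,x)\le\psi_n(x\cdot e-R_*-\ell-c_nt)\quad\mbox{for every unit vector }e .
\]
Hence $u(t,x)\le2\varpi(y)/c_0$ for $|x|\ge ct+R_*+\ell+1+y$. Since $\varpi(\infty)=0$, we get $\limsup r^+_\lambda(t)/t\le c$.

{\bf Step 2.} Kernels for curved fronts. Let $k_{n,R}$ be the density of the image of the measure $J_n(z)\,dz$ under the map $z\mapsto\tau_R(z):=|Re+z|-R$. Writing $J_n(z)=j_n(|z|)$, we have
\[
k_{n,R}(\tau)=(R+\tau)^{N-1}\int_{S^{N-1}}j_n\Big(\sqrt{\tau^2+R(R+\tau)|\xi-e|^2}\Big)d\xi\quad\mbox{for }\tau>-R .
\]
These kernels are admissible along any sequence with $n,R\to\infty$, for the following reasons.

Fatou's lemma gives $\liminf k_{n,R}\ge K$ pointwise. Since $|\tau_R(z)|\le|z|$ and $\tau_R(z)\to z\cdot e$, we also have $\int_{|\tau|>r}k_{n,R}\to\int_{|\tau|>r}K$. Together these give (a). Property (b) follows from $\int_0^r\tau^pk_{n,R}\le\int\min\{r,|z|\}^pJ$. Finally, for $0<\tau<1$, replacing $\tau$ by $-\tau$ multiplies the prefactor and the argument of $j_n$ by $1+O(\tau/R)$. As $\ln j_n(r)$ is a Lipschitz function of $\ln r$, uniformly in $n$, this gives (c).

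{\bf Step 3.} Semi-waves. Let $0<c<c_0$ and $\sigma\in(\max\{\theta,\lambda\},1)$. Apply Lemma \ref{Lbox} with
\[
k=k_{n,R},\quad b=b_R:=1-1/R,\quad g(u)=\min\{f(u),R(b_R-u)_+\},\quad\ell_2=R,
\]
and with $c_-=0$, $c_+=c$.

\emph{Claim.} If $R$ is large, the resulting speed equals $c$ for all $n,\ell_1\ge R$.

Otherwise there is a sequence with $R,n,\ell_1\to\infty$ along which the speeds are less than $c$. By Lemma \ref{Lpos} they are eventually positive, so $\int_0^1\psi=\sigma$ by \eqref{norm}. By Lemma \ref{Lstab}, a limit $\phi$ solves \eqref{tw} on $\R$ with speed at most $c$, and $\phi(-\infty)\ge\sigma\ge\phi(\infty)$. Lemma \ref{Lflux}(i) gives $\phi(-\infty)=1$ and $\phi(\infty)\le\theta$. This contradicts Lemma \ref{Luniq}, and the claim is proved.

Fix such an $R$, and for each $n\ge R$ let $\ell_1\to\infty$ along a subsequence. We obtain a Lipschitz profile $\psi_n\le b_R$ that solves \eqref{twn} on $(-\infty,R)$ with speed $c$, vanishes on $[R,\infty)$, and satisfies $\psi_n(0)\ge\sigma$.

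{\bf Step 4.} The lower bound. Let $v_n$ solve \eqref{reg} with initial value $b_R\one_{\mathbb B_{R'}}$, where $R'\ge2R$ is large. By Lemma \ref{Lgrow}, $v_n(t)\ge b_R$ on $\mathbb B_R$ for all $t\ge0$ and all large $n$. Put $v(t,x):=\psi_n(|x|-ct)$. Then $v(0)\le v_n(0)$.

At a point where $v>v_n$ we must have $|x|\ge R$ and $y:=|x|-ct<R$. Since $\tau_r(z)$ is nonincreasing in $r$ and $\psi_n$ is nonincreasing, at such a point
\[
\cL_n[v]+f(v)\ge\int_\R A_n\big(\psi_n(y+\tau),\psi_n(y)\big)k_{n,R}(\tau)\,d\tau+g(\psi_n(y))=v_t .
\]
By comparison $v_n\ge v$, and so $v_n(t)\ge\sigma$ on $\mathbb B_{ct}$. Since spreading happens, $u(t_0)\ge b_R\one_{\mathbb B_{R'}}$ for some $t_0$. By $(*)$, $u(t_0+t)\ge\sigma$ on $\mathbb B_{ct}$. Thus $\liminf r^-_\lambda(t)/t\ge c$. Since $r_\lambda^-\le r_\lambda^+$, Steps 1 and 4 prove the theorem. \qed

\section{The rates of accelerated spreading for ignition reactions}

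In this section and the next, each comparison function moves with a constant speed. The speed is adapted to the length of time for which the function is used.

\subsection{The case $\alpha=1$: Proof of Theorem \ref{T3}(ii)}
Recall that $1/\kappa=\int_0^\theta dv/(\omega A(1,v))$.

{\bf Step 1.} The upper bound. Let $\kappa'>\kappa$. For small $\eta>0$ put
\[
\gamma_\eta:=\frac1{1+2\eta}\int_{2\eta}^{\theta-\eta}\frac{dv}{\omega A(1,v)+\eta}.
\]
Then $\gamma_\eta\to1/\kappa$ as $\eta\to0$, so we may assume $\kappa'\gamma_\eta\ge1$. Let $\Psi$ be a ramp with $\Psi(-\infty)=2$, $\Psi(\infty)=\eta$, $\Psi(-\eta)=\theta-\eta$ and
\[
\Psi'=-\gamma_\eta\big[\omega A(1,\min\{\Psi,\theta\})+\eta\big]\quad\mbox{where }2\eta\le\Psi\le1 .
\]
Then $\Psi(1+\eta)=2\eta$, and $\Psi(1)\le C\eta$ with $C$ independent of $\eta$. For $0\le t\le T$ define
\[
v:=\min\Big\{1,\ \Psi\Big(\frac{\ln d}{\ln T}\Big)+\frac{\eta t}T\Big\},\qquad d:=x\cdot e-R_*-\kappa't\ln T,
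\]
with $v=1$ for $d\le0$. Where $v<1$, $d$ is bounded below by a power of $T$, and $v_t=\kappa'|\Psi'|/d+\eta/T$.

Let $T$ be large. If $v<1$ and $d\le T^{1+\eta}$, then $2\eta\le\Psi\le1$, and Lemma \ref{Llog}(i) with $\ep=1/\ln T$ gives
\[
v_t-\cM_n[v]\ge\frac\eta{2d}+\frac\eta T .
\]
For $d\ge T^{-\eta}$ we have $v\le\theta$, so $f(v)=0$. For $d<T^{-\eta}$ we have $\eta/(2d)\ge\|f\|_\infty$. In the remaining region $d>T^{1+\eta}$, we have $f(v)=0$ and $\cM_n[v]\le C/d\le\eta/(2T)$. So $v$ is a strict upper solution on $[0,T]$, and $v(0)\ge u_0$.

Taking $t=T$ and $d\ge T$, and varying $e$, we find
\[
u(T,x)\le C\eta\quad\mbox{for }|x|\ge\kappa'T\ln T+T+R_* .
\]
As $\eta$ can be arbitrarily small, $\limsup r^+_\lambda(T)/(T\ln T)\le\kappa'$.

{\bf Step 2.} The lower bound. Let $0<\kappa'<\kappa$. Choose $b\in(\lambda,1)$ close to $1$ and $\eta>0$ small, so that $\omega A(b,\theta+\eta)>\eta$ and
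\[
\kappa'\int_0^{\theta+\eta}\frac{dv}{\omega A(b,v)-\eta}<1-4\eta .
\]
Because this inequality is strict, there is a ramp $\Psi$ with $\Psi=b$ on $(-\infty,\eta]$, $\Psi(2\eta)=\theta+\eta$, $\Psi=0$ on $[1-2\eta,\infty)$, and
\[
\kappa'|\Psi'|\le\omega A(b,\Psi)-\eta\quad\mbox{where }\Psi\le\theta+\eta .
\]
For large $T$ define
\[
v:=\Psi\Big(\frac{\ln d}{\ln T}\Big),\qquad d:=|x|-\rho,\qquad\rho:=T^{1-\eta}+\kappa't\ln T,
\]
with $v=b$ for $d\le0$. Where $0<v\le\theta+\eta$, we have $T^\eta\le d\le T^{1-2\eta}\le T^{-\eta}\rho$. There Lemma \ref{Llog}(i) gives
\[
\cM_n[v]-v_t=\frac{\omega A(b,v)-\kappa'|\Psi'|+o(1)}d\ge\frac\eta{2T}.
\]
Where $v\ge\theta+\eta$, $f(v)$ is bounded below by a positive constant, while $v_t$ and $\cM_n[v]$ are $O(T^{-\eta})$. So $v$ is a strict lower solution.

By \eqref{lin}, $u(t_0)\ge v(0)$ for $t_0=2T^{1-\eta}/a_b$. Hence $r^-_\lambda(T)\ge\kappa'(T-t_0)\ln T$, which completes the proof. \qed

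\subsection{The case $\alpha<1$: Proof of Theorem \ref{T3}(iii)}
\mbox{}

{\bf Step 1.} The upper bound. Fix $\eta>0$ with $3\eta<\min\{\theta,\lambda\}$. For $0\le t\le T$ let $d:=x\cdot e-R_*-ct$ and
\[
v:=1\ \mbox{ for }d\le0,\qquad v:=\eta\Big(1+\frac tT+\frac1{1+(d/L)^{1-\alpha}}\Big)\ \mbox{ for }d>0 .
\]
For $d>0$ we have $f(v)=0$. As a function of $d$, $w=v^m$ satisfies $|w'|\le C/d$ and $|w''|\le C|w'|/d$. By Lemma \ref{Lnear} and $|A|\le1$, we get $\cM_n[v]\le C_1d^{-\alpha}$, with $C_1$ independent of $L$, $c$ and $T$. Choose
\[
L:=(2C_1T/\eta)^{1/\alpha},\qquad c:=\frac{4C_1L^{1-\alpha}}{\eta(1-\alpha)} .
\]
Now $v_t=c|\partial_dv|+\eta/T$. For $d\le L$ the first term is at least $C_1d^{-\alpha}$. For $d\ge L$ we have $C_1d^{-\alpha}\le\eta/(2T)$. So $v$ is a strict upper solution on $[0,T]$, and $r^+_\lambda(T)\le R_*+cT=R_*+CT^{1/\alpha}$.

{\bf Step 2.} The lower bound. Fix $b\in(\theta,1)$ and let $R$ be large. By Lemma \ref{Lgrow}, if $u\ge b$ on $\mathbb B_R$ at some time, then $u\ge b$ on $\mathbb B_{R/2}$ from then on, and on $\mathbb B_{2R}$ after a further time $CR^\alpha$. Iterating, we get $u(t)\ge b$ on $\mathbb B_{2at^{1/\alpha}}$ for some $a>0$ and all large $t$. Given $b'\in(b,1)$, we apply Lemma \ref{Lgrow} on translates of $\mathbb B_{R_0}$ to raise the level from $b$ to $b'$ in a bounded time. Therefore
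\begin{equation}\label{inner}
\operatorname*{ess\,inf}_{|x|<at^{1/\alpha}}u(t,x)\to1\quad\mbox{as }t\to\infty .
\end{equation}
Together with Step 1 this proves $r_\lambda^\pm(t)\approx t^{1/\alpha}$.

{\bf Step 3.} The self-similar limit. Let $m=1$ or $p=2$. By Lemma \ref{Lsol}, \eqref{contr} then holds for weak solutions. The function $u^\nu(t,x):=u(\nu t,\nu^{1/\alpha}x)$ is a weak solution with reaction $\nu f$. We must show that $U_\nu:=u^\nu(1,\cdot)$ converges as $\nu\to\infty$.

Let $\tilde u$ be another spreading solution, possibly $u$ itself, with initial support in $\mathbb B_R$. Define $\tilde u^\mu$ and $\tilde U_\mu$ in the same way, and put $t_*:=(R/a)^\alpha$. Fix $\mu>t_*$. By \eqref{inner}, $u^\nu(t_*/\mu,\cdot)\to1$ uniformly on the support of $\tilde u^\mu(0)$ as $\nu\to\infty$. The exponential factor in \eqref{contr} involves only the smaller reaction $\mu f$. Hence
\begin{equation}\label{ss}
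\lim_{\nu\to\infty}\|(V_\mu-U_\nu)_+\|_{L^1}=0,
\end{equation}
where
\[
V_\mu(x):=\tilde u^\mu(1-t_*/\mu,x)=\tilde U_{\mu-t_*}\big((1-t_*/\mu)^{-1/\alpha}x\big).
\]
Let $\mathbb B$ be a ball centred at $0$. Then $\int_{\mathbb B}(V_\mu-\tilde U_{\mu-t_*})\to0$ as $\mu\to\infty$, so \eqref{ss} gives
\[
\liminf_{\nu\to\infty}\int_{\mathbb B}U_\nu\ge\limsup_{\mu\to\infty}\int_{\mathbb B}\tilde U_\mu .
\]
Exchanging $u$ and $\tilde u$, we see that both integrals converge to the same number $l$. Using \eqref{ss} again,
\[
\lim_{\nu\to\infty}\|U_\nu-V_\mu\|_{L^1(\mathbb B)}=l-\int_{\mathbb B}V_\mu,
\]
and the right side tends to $0$ as $\mu\to\infty$. So $U_\nu$ is Cauchy in $L^1(\mathbb B)$. Its limit equals $\lim V_\mu$, which does not depend on $u$. The remaining properties of the limit follow from Step 1 and \eqref{inner}. \qed

\section{The growth orders for monostable reactions}

We prove Theorem \ref{T4}. Recall that $q=1/(\beta-1)$ and $\alpha\gamma=q\beta$.

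\subsection{Upper bound}
Only the inequality $f(u)\le Cu^\beta$ is used here. So if $\gamma<1$ we may decrease $\beta$ until $\gamma=1$, and we assume $\gamma\ge1$. For $0\le t\le T$ define
\[
v:=\min\{1,\ g+\sigma(1+t/T)\},\qquad g:=(\ep c/d)^q,\qquad\sigma:=(\ep/T)^q,
\]
where $d:=x\cdot e-R_*-ct$, and $v=1$ for $d\le0$. Where $v<1$ we have $v_t=\ep^{-1}(qg^\beta+\sigma^\beta)$. We fix $\ep$ so small that
\[
v_t-f(v)\ge g^\beta+2\sigma^\beta .
\]
At such points, Lemma \ref{Lnear} applied to $w=(g+\sigma(1+t/T))^m$ gives $\cM_n[v]\le C_1d^{-\alpha}$, with $C_1$ independent of $c$ and $T$.

Define $c$ by $C_1(cT)^{-\alpha}=\sigma^\beta$, so that $cT=CT^\gamma$. For $d\ge cT$ we have $C_1d^{-\alpha}\le\sigma^\beta$. For $d\le cT$,
\[
g^\beta=\sigma^\beta(cT/d)^{\alpha\gamma}\ge\sigma^\beta(cT/d)^\alpha=C_1d^{-\alpha}.
\]
So $v$ is a strict upper solution on $[0,T]$. Hence $u(T,x)\le3\sigma$ for $|x|\ge R_*+2cT$. Since $\sigma\to0$, we get $r_\lambda^+(T)\le CT^\gamma$ for large $T$.

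\subsection{Lower bound}
If $\gamma\le1$ the bound is \eqref{lin}. Let $\gamma>1$, and let $k$ be a large integer. Choose a continuous function $g$ that equals $\lambda$ on $(-\infty,1]$, is smooth with $g'<0$ on $(1,\infty)$, equals $\lambda-(\xi-1)^k$ just to the right of $1$, and equals $\xi^{-q}$ for large $\xi$. Let $\chi$ be a ramp that decreases from $1$ to $0$ on $[1,2]$. For large $R$ put $L:=R/4$, $\ell:=L^{1-1/\gamma}$ and
\[
v:=g(d/\ell)\,\chi(d/L),\qquad d:=|x|-\rho,\qquad\rho:=R/2+a\ell t .
\]
Then $v(0)\le\lambda\one_{\mathbb B_R}$, and $v=\lambda$ on $\mathbb B_\rho$. Constants below do not depend on $R$ or $a$.

{\bf Step 1.} We estimate $\cM_n[v]$. For $\ell/2\le d\le2L$, the function $w=v^m$ satisfies \eqref{h} with $h=Cg(d/\ell)^{m(p-1)}$. This follows by scaling. Indeed, $w=g(\cdot/\ell)^m$ on $(0,L]$, while on $[L/4,4L]$ it equals $(\ell/L)^{qm}W(\cdot/L)$ for the fixed function $W(\xi)=\xi^{-qm}\chi(\xi)^m$.

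Next, $A(v(y),v(x))\ge-v(x)^{m(p-1)}$ for all $y$, and $A(v(y),v(x))=A(\lambda,v(x))$ for $y\in\mathbb B_\rho$. Since $d\le2L\le\rho$, we have $\int_{\mathbb B_\rho}J_n(y-x)\,dy\ge a_0d^{-\alpha}$ with $a_0>0$. With Lemma \ref{Lnear} this gives
\[
d^\alpha\cM_n[v]\ge a_0A(\lambda,v)-Cg(d/\ell)^{m(p-1)}\quad\mbox{for }\ell/2\le d\le2L .
\]
Hence there are $M,a_1>0$ such that
\[
\cM_n[v]\ge a_1d^{-\alpha}\ \mbox{ for }M\ell\le d\le2L,\qquad\cM_n[v]\ge-C\ell^{-\alpha}\ \mbox{ for }d\le M\ell .
\]

{\bf Step 2.} We show that $v$ is a strict lower solution. Since $|g'|\le Cg^\beta$, and $g(\xi)/\xi\le Cg(\xi)^\beta$ for $\xi\ge1$, we have $v_t\le Ca\,g(d/\ell)^\beta$. By $\mathbf{(f_M)}$, $f(u)\ge a_2u^\beta$ on $[0,\lambda]$ for some $a_2>0$. So for small $a$ we have $v_t\le f(v)/2$ where $d\le L$. For $L\le d\le2L$ we have $g(d/\ell)^\beta\le(\ell/L)^{\alpha\gamma}=L^{-\alpha}$, so for small $a$ also $v_t\le a_1d^{-\alpha}/2$ there.

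Thus $\cM_n[v]+f(v)-v_t\ge a_1(2L)^{-\alpha}/2$ for $M\ell\le d\le2L$. For $d\le M\ell$ the same quantity is at least $a_2g(M)^\beta/2-C\ell^{-\alpha}$, which is positive for large $R$.

{\bf Step 3.} We iterate. By Step 2, if $u\ge\lambda$ on $\mathbb B_R$ at some time, then $u\ge\lambda$ on $\mathbb B_{R/2}$ from then on, and on $\mathbb B_{2R}$ after a further time $2R/(a\ell)=CR^{1/\gamma}$. Since spreading happens, we can start from a large $R$ and double the radius repeatedly. Summing the times gives $r^-_\lambda(t)\ge t^\gamma/C$ for large $t$. This completes the proof of Theorem \ref{T4}. \qed

\end{document}
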